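\documentclass[reprint,amsmath,amssymb,aps,physrev]{revtex4-2}
\usepackage{amsthm,enumitem}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{example}{Example}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}

\title{An entanglement gap and an area law for quantum states supported by matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The uniform superposition over the bases of a matroid is known to be genuinely entangled exactly when the matroid is connected. We show that the amount of entanglement across each cut is controlled, from both sides, by the Tutte connectivity $\lambda$ of that cut. For a connected matroid of rank $r$ on $n$ elements, the infidelity with every biseparable state is at least $1/(r(n-r)+1)$, and a unique matroid attains this value. Across a given cut, the infidelity with every product state is at least $\lambda^2/(16r(n-r))$. In the other direction, we prove an area law for all matroids representable over a field: the min-entropy of entanglement is at most $\lambda$, which is sharp, and the von Neumann entropy is at most $3\lambda^3$. Neither bound depends on the number of qubits or on the field, although the Schmidt rank can be exponential in $n$ already for $\lambda=2$. The von Neumann entropy is the exact threshold: no R\'enyi entropy of order below one is bounded by a function of $\lambda$.
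\end{abstract}

\maketitle

\section{Introduction}

Entanglement entered physics as a qualitative feature of composite systems, and quantum information theory later turned it into a measurable resource~\cite{horodecki}. The amount matters in practice. A genuinely entangled state that lies exponentially close to a biseparable one cannot be certified at any realistic noise level. At the other extreme, states with little entanglement across cuts often have short classical descriptions, which is one reason for the interest in area laws~\cite{eisert}.

Huang, Shi, Zhang and Li~\cite{huang} recently introduced states whose support is the family of bases of a matroid $M$. Their main theorems say that such a state is genuinely entangled if $M$ is connected, and that for the uniform superposition $|M\rangle$ the converse also holds. Their proof uses irreducibility of polynomials and gives no estimate of the entanglement. This leaves two questions.

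\textbf{Question 1.} How close to a biseparable state can the state of a connected matroid be?

\textbf{Question 2.} Does the matroid limit the entanglement across a cut, independently of the number of qubits?

Matroid theory has a natural measure of the boundary of a set $A$, namely Tutte's connectivity $\lambda(A)=\rk(A)+\rk(\overline A)-\rk(M)$~\cite{tutte,oxley}. A matroid is connected when $\lambda$ is nonzero on every cut. For a connected graph whose edges are split into two connected subgraphs, $\lambda+1$ is the number of vertices that they share. We answer both questions in terms of $\lambda$.

\subsection{Results}

Let $M$ have rank $r$ on $n$ elements, and put $R=r(n-r)$. The first two results hold for every matroid.
\begin{enumerate}
\item Across a cut of connectivity $\lambda\ge1$, every state supported by $M$ has Schmidt rank at least $\lambda+1$. The infidelity of $|M\rangle$ with any product state is at least $\lambda^2/(16R)$. This order is optimal for $\lambda\le\frac12\min\{r,n-r\}$. (See Theorem~\ref{th:cut} and Example~\ref{ex:ball}.)
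\item If $M$ is connected, the infidelity of $|M\rangle$ with any biseparable state is at least $1/(R+1)$. Up to isomorphism, one matroid attains this bound for each $n$ and $r$. (See Theorem~\ref{th:gap}.)
\end{enumerate}
The remaining results concern matroids representable over some field. They include all graphic, transversal and laminar matroids.
\begin{enumerate}[resume]
\item The state $|M\rangle$ has fidelity at least $2^{-\lambda}$ with a product state across the cut, and this is sharp. (See Theorem~\ref{th:min}.)
\item Its entanglement entropy is at most $3\lambda^3$. It can be approximated to infidelity $\varepsilon$ with Schmidt rank at most $(16^\lambda/\varepsilon)^{\lambda^2/2}$. (See Theorem~\ref{th:area}.)
\item On this class, the R\'enyi entropy of order $\alpha$ is bounded by a function of $\lambda$ if and only if $\alpha\ge1$. (See Theorem~\ref{th:threshold}.)
\end{enumerate}
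The two entanglement theorems of Ref.~\cite{huang} follow from Theorem~\ref{th:cut} by retaining only whether $\lambda$ is zero.

\subsection{Technique}

\textbf{Lower bounds}. The reduced state on $A$ splits into $\lambda+1$ blocks according to the number of excitations in $A$. Basis exchange and log-concavity prevent any one block from carrying too much weight.

\textbf{Upper bounds}. In a representable matroid, the two halves of a base interact only through two subspaces of a $\lambda$-dimensional space. There may be arbitrarily many such subspaces, so counting them gives nothing. Instead we construct a single probability measure that dominates every conditional distribution of one half given the other, up to a factor $2^\lambda$. This yields the min-entropy bound. It also lets us approximate every conditional state by a member of a small net, which bounds the tail of the Schmidt spectrum and hence the entropy.

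\subsection{Related works}

The closest work is Ref.~\cite{huang}. Ferreira \emph{et al.}~\cite{ferreira} associate different states to matroids, using operators attached to circuits or independent sets. For graph states, the entanglement entropy equals a cut rank~\cite{hein}. For superpositions of classical configurations with local constraints, it can be read off from boundary configurations~\cite{stephan}. Being a base is not a local constraint.

Several results from algorithmic matroid theory imply bounds on the exact Schmidt rank of $|M\rangle$. Over a fixed finite field, it is bounded in terms of $\lambda$ and the field size~\cite{hlineny}. For spanning trees, the determinant method of Ref.~\cite{bodlaender} gives a bound exponential in the boundary size. Emoto, Iwamasa and Minato~\cite{emoto} bound the width of decision diagrams by $\lambda+1$ for uniform matroids and by $2^\lambda$ for partition and nested matroids. They also show that no such bound on the width holds for transversal or laminar matroids. Our area law needs no bound on the exact rank, and none exists (Example~\ref{ex:spike}).

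We use the following ideas from elsewhere: log-concavity of basis counts~\cite{stanley,branden}, the exterior algebra proof of the skew two-families theorem~\cite{lovasz,frankl}, normalization by total sensitivity~\cite{langberg}, Dudley's sampling argument for packing numbers~\cite{dudley}, and the zero-pattern bound of R\'onyai, Babai and Ganapathy~\cite{ronyai}. The extremal matroid of Theorem~\ref{th:gap} is known from the work of Dinolt~\cite{dinolt} and Murty~\cite{murty} as the connected matroid with the fewest bases.

\subsection{Organization}

Section~\ref{sec:pre} fixes notation and states the tools that we quote. Section~\ref{sec:main} proves the lower bounds, then the area law, and then shows where the area law stops. Section~\ref{sec:end} lists what remains open.

\section{Preliminaries}\label{sec:pre}

\noindent\textbf{Notations}: Qubits are labeled by $[n]=\{1,\dots,n\}$. For $B\subseteq[n]$, the vector $|B\rangle$ has ones exactly in the positions of $B$. A \emph{cut} is a nonempty proper subset $A\subset[n]$, and $\overline A$ is its complement. We write $\log$ for the logarithm to base $2$, and $\triangle$ for symmetric difference.

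\subsection{Backgrounds}

For a pure state and a cut $A$, let $p_1\ge p_2\ge\cdots$ be the nonzero eigenvalues of the reduced state $\rho_A$, which are also those of $\rho_{\overline A}$. Their number is the Schmidt rank. The largest one, $\Lambda_A=p_1$, is the maximum fidelity $|\langle\phi|\psi\rangle|^2$ of the state $|\psi\rangle$ with a state $|\phi\rangle$ that is a product across $A$.

\begin{definition}[Entanglement measures]
The R\'enyi entanglement entropy of order $\alpha$ is
\[
S_\alpha(A)=\frac{1}{1-\alpha}\log\sum_jp_j^\alpha .
\]
Its limits are the von Neumann entropy $S_1(A)=-\sum_jp_j\log p_j$ and the min-entropy $S_\infty(A)=-\log\Lambda_A$. The \emph{generalized geometric measure}~\cite{wei,sen} is
\[
G(|\psi\rangle)=1-\max_A\Lambda_A .
\]
\end{definition}

The entropy $S_\alpha$ is nonincreasing in $\alpha$. A state is genuinely entangled exactly when $G>0$.

\begin{definition}[\cite{huang}]
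Let $M$ be a matroid on $[n]$ with family of bases $\mc B$. A state $\sum_{B\in\mc B}c_B|B\rangle$ with all $c_B\neq0$ is a \emph{matroid-supported state}. The \emph{matroid-base state} is
\[
|M\rangle=|\mc B|^{-1/2}\sum_{B\in\mc B}|B\rangle .
\]
\end{definition}

For a matroid-supported state we put $\kappa=\max_B|c_B|^2/\min_B|c_B|^2$. Thus $\kappa=1$ for $|M\rangle$.

\subsection{Matroid theory}

We follow Oxley~\cite{oxley}. Throughout, $M$ has rank function $\rk$ and rank $r$, and $R=r(n-r)$. Two bases are \emph{neighbors} if they differ by one exchange, so a base has at most $R$ neighbors. The matroid is \emph{representable} if its bases are the linear bases among $n$ vectors over some field.

\begin{definition}[Connectivity]
The connectivity of a cut $A$ is
\[
\lambda=\lambda(A)=\rk(A)+\rk(\overline A)-r .
\]
The matroid is \emph{connected} if $\lambda(A)\ge1$ for every cut.
\end{definition}

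We always have $\lambda\le\min\{r,n-r\}$, and hence $\lambda^2\le R$.

The next lemma is due to Stanley~\cite{stanley} for regular matroids. In general it follows from the Lorentzian property of the basis generating polynomial~\cite{branden}.

\begin{lemma}[\cite{stanley,branden}]\label{le:lc}
For any matroid and any set $A$, the numbers $a_i$ of bases $B$ with $|B\cap A|=i$ satisfy $a_i^2\ge a_{i-1}a_{i+1}$.
\end{lemma}

The \emph{zero pattern} of polynomials $f_1,\dots,f_s$ at a point is the set of indices $t$ for which $f_t$ vanishes there.

\begin{lemma}[\cite{ronyai}]\label{le:zero}
Over any field, $s$ polynomials of degree at most $\Delta$ in $\nu$ variables have at most $\binom{\nu+s\Delta}{\nu}$ zero patterns.
\end{lemma}

\section{Entanglement and Tutte connectivity}\label{sec:main}

\subsection{Excitation sectors}

Fix a cut $A$. Put $h=\rk(A)$ and $\ell=r-\rk(\overline A)$, so that $h-\ell=\lambda$. The $i$th \emph{sector} is
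\[
\mc B_i=\{B\in\mc B:|B\cap A|=i\},\qquad a_i=|\mc B_i| .
\]
We call a sector a \emph{rectangle} if it consists of all unions of a member of one family of subsets of $A$ with a member of one family of subsets of $\overline A$.

\begin{lemma}\label{le:sector}
The nonempty sectors are $\mc B_\ell,\dots,\mc B_h$. Moreover:
\begin{enumerate}[label=(\alph*)]
\item If $i<h$, every base in $\mc B_i$ has a neighbor in $\mc B_{i+1}$.
\item For $0\le k\le\lambda$, we have $a_{h-k}\le\binom rk\binom{n-r}ka_h$.
\item The sector $\mc B_h$ is a rectangle.
\end{enumerate}
The mirror statements hold with $\ell$ in place of $h$.
\end{lemma}

\begin{proof}
Both parts of a base are independent, so $\ell\le|B\cap A|\le h$. Take $B\in\mc B_i$ and $0\le k\le h-i$. Extend $B\cap A$ by $k$ elements of $A$ to an independent set. Then extend the result to a base $B'$ using elements of $B$. These last elements lie in $\overline A$, so $B'\in\mc B_{i+k}$ and $|B'\setminus B|=k$.

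The case $k=1$ is (a). For (b), take $i=h-k$ and note that a given $B'$ arises from at most $\binom rk\binom{n-r}k$ sets $B$. For (c), the members of $\mc B_h$ are exactly the unions of a base of the restriction $M|A$ with a base of the contraction $M/A$. Exchanging $A$ and $\overline A$ gives the mirror statements. By (a) and its mirror, no sector between $\ell$ and $h$ is empty.
\end{proof}

\begin{lemma}\label{le:block}
For a matroid-supported state, $\rho_A$ is a direct sum of $\lambda+1$ nonzero blocks. The block with $i$ excitations has trace $\pi_i=\sum_{B\in\mc B_i}|c_B|^2$. For $|M\rangle$, this block has rank one whenever $\mc B_i$ is a rectangle.
\end{lemma}

\begin{proof}
Different sectors have different excitation numbers on $A$ and also on $\overline A$. The coefficient matrix of the state is therefore block diagonal. A rectangle with constant amplitudes gives a block of rank one.
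\end{proof}

\subsection{The entanglement gap}

Lemma~\ref{le:block} already shows that a cut with $\lambda\ge1$ is entangled for every choice of amplitudes. To measure this entanglement, we bound the weight of the heaviest sector.

\begin{theorem}\label{th:cut}
Let $M$ be any matroid, and let $A$ be a cut with $\lambda\ge1$. Every state supported by $M$ has Schmidt rank at least $\lambda+1$ across $A$, and
\begin{equation}\label{eq:cut}
1-\Lambda_A\ge\max\Big\{\frac1{\kappa R+1},\ \frac{\lambda^2}{16\kappa R}\Big\}.
\end{equation}
For the state $|M\rangle$ and any $\lambda\ge0$, we also have $\Lambda_A\ge(R+1)^{-\lambda}$.
\end{theorem}

\begin{proof}
The rank bound follows from Lemma~\ref{le:block}. Choose $i$ with $\pi_i$ largest. Then $\Lambda_A\le\pi_i$, and
\begin{equation}\label{eq:odds}
\frac{1-\pi_i}{\pi_i}\ge\frac{|\mc B|-a_i}{\kappa a_i}.
\end{equation}
Since $\lambda\ge1$, Lemma~\ref{le:sector}(a) or its mirror gives every base in $\mc B_i$ a neighbor outside $\mc B_i$. Counting these pairs of neighbors gives
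\begin{equation}\label{eq:count}
a_i\le R\,(|\mc B|-a_i).
\end{equation}
Together with Eq.~(\ref{eq:odds}), this proves the first bound in Eq.~(\ref{eq:cut}).

Now let $k=h-i$ and $k'=i-\ell$, so that $k+k'=\lambda$. Suppose $k\ge1$. By Lemma~\ref{le:lc}, the ratios $a_{j+1}/a_j$ are nonincreasing. Lemma~\ref{le:sector}(b) and the inequality $\binom mk\le(em/k)^k$ then give
\[
\frac{a_{i+1}}{a_i}\ge\Big(\frac{a_h}{a_i}\Big)^{1/k}\ge\frac{k^2}{e^2R}.
\]
The outer inequality is trivial for $k=0$. In the same way, $a_{i-1}/a_i\ge k'^2/(e^2R)$. Since $k^2+k'^2\ge\lambda^2/2$, Eq.~(\ref{eq:odds}) yields
\[
1-\pi_i\ge\frac{\lambda^2}{\lambda^2+2e^2\kappa R}\ge\frac{\lambda^2}{16\kappa R},
\]
where we used $\lambda^2\le R$ and $1+2e^2<16$.

Finally, for $|M\rangle$ the rectangle $\mc B_h$ contributes the eigenvalue $a_h/|\mc B|$. By Lemma~\ref{le:sector}(b), $|\mc B|\le a_h\sum_{k=0}^\lambda R^k\le a_h(R+1)^\lambda$.
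\end{proof}

Dicke states have Schmidt rank exactly $\lambda+1$, because all their sectors are rectangles. The next example tests Eq.~(\ref{eq:cut}).

\begin{example}\label{ex:ball}
For $1\le\lambda\le\min\{r,n-r\}$, let $T^\lambda_{r,n}$ have as bases the $r$-sets with at most $\lambda$ elements outside $[r]$. This is the truncation to rank $r$ of the direct sum $U_{r,r}\oplus U_{\lambda,n-r}$ of uniform matroids. The cut $A=[n]\setminus[r]$ has connectivity $\lambda$. Its sectors are rectangles of sizes $a_i=\binom ri\binom{n-r}i$ for $0\le i\le\lambda$. If $\lambda\le\frac12\min\{r,n-r\}$, then for $1\le i\le\lambda$,
\[
\frac{a_{i-1}}{a_i}=\frac{i^2}{(r-i+1)(n-r-i+1)}\le\frac{4\lambda^2}R .
\]
Summing over $i$ gives $1-\Lambda_A\le1-a_\lambda/|\mc B|\le4\lambda^2/R$ for the matroid-base state. So Eq.~(\ref{eq:cut}) is tight within a factor $64$ in this range.
\end{example}

The matroid $T^1_{r,n}$ is connected. It is the graphic matroid of a cycle of length $r+1$ in which one edge is replaced by $n-r$ parallel edges. For $r=1$ its state is the W state.

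\begin{theorem}\label{th:gap}
Let $M$ be a connected matroid of rank $r$ on $n\ge2$ elements. Then
\[
G(|M\rangle)\ge\frac1{r(n-r)+1},
\]
with equality if and only if $M$ is isomorphic to $T^1_{r,n}$.
\end{theorem}

\begin{proof}
Theorem~\ref{th:cut} applies to every cut and gives the inequality. For $T^1_{r,n}$, the cut in Example~\ref{ex:ball} has eigenvalues $R/(R+1)$ and $1/(R+1)$, so equality holds.

Conversely, suppose that $\Lambda_A=R/(R+1)$ for some cut. Then Eq.~(\ref{eq:count}) is an equality. Hence, for any base $B_0\notin\mc B_i$, all $R$ sets obtained from $B_0$ by one exchange belong to $\mc B_i$. Every exchange therefore changes $|B_0\cap A|$ by the same nonzero amount. This forces $B_0=A$ or $B_0=\overline A$. In either case, the $r$-sets with exactly $i$ elements in $A$ are precisely those $R$ sets. So $a_i=R$, and equality in Eq.~(\ref{eq:count}) gives $|\mc B|=R+1$. The bases are thus $B_0$ and all its single exchanges, which means $M\cong T^1_{r,n}$.
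\end{proof}

\begin{corollary}
For every matroid on $n\ge2$ elements, either $G(|M\rangle)=0$ or $G(|M\rangle)\ge4/(n^2+4)$. If $M$ is connected, every mixed state $\sigma$ with $\langle M|\sigma|M\rangle>R/(R+1)$ is genuinely multipartite entangled.
\end{corollary}

\begin{proof}
If $M$ is disconnected, some cut has $\lambda=0$, and $\Lambda_A=1$ by Theorem~\ref{th:cut}. Otherwise apply Theorem~\ref{th:gap} and $R\le n^2/4$. The fidelity is linear in $\sigma$, so its bound on biseparable pure states extends to their mixtures.
\end{proof}

\subsection{The area law}

We now remove the dependence on $n$ from the bound $\Lambda_A\ge(R+1)^{-\lambda}$, and we bound the whole Schmidt spectrum. In this subsection $M$ is represented by vectors spanning $\mathbb F^r$, where $\mathbb F$ is any field. The following example shows that the Schmidt rank itself cannot be bounded.

\begin{example}\label{ex:spike}
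Let $k\ge2$. In $\mathbb Q^{2k}$, take the unit vectors $x_1,\dots,x_{2k}$ and the vectors $y_i=x_i+\gamma_i(1,\dots,1)$. Here $\gamma_i=2^{i-1}$ and $\gamma_{k+i}=-2^{i-1}$ for $1\le i\le k$. Let $A=\{x_i,y_i:i\le k\}$. Then $n=4k$, both sides have rank $k+1$, and $\lambda=2$.

Choose one vector from each pair $\{x_i,y_i\}$. The determinant is $1+t-t'$, where $t,t'\in\{0,\dots,2^k-1\}$ encode in binary the choices in $A$ and in $\overline A$. So the coefficient matrix of $|M\rangle$ has a square submatrix of order $2^k-1$ with zero diagonal and equal nonzero entries elsewhere. This submatrix is nonsingular, and the Schmidt rank is at least $2^{n/4}-1$.
\end{example}

Let $\mc X=\{B\cap A:B\in\mc B\}$ and $\mc Y=\{B\cap\overline A:B\in\mc B\}$. For $X\in\mc X$, define
\[
N(X)=\{Y\in\mc Y:X\cup Y\in\mc B\},\quad d(X)=|N(X)| .
\]
Let $|\phi_X\rangle$ be the uniform superposition over $N(X)$. Then
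\begin{equation}\label{eq:rho}
\rho_{\overline A}=\sum_{X\in\mc X}\frac{d(X)}{|\mc B|}\,|\phi_X\rangle\langle\phi_X| .
\end{equation}

Write $\langle X\rangle$ for the span of the vectors indexed by $X$. The space $V=\langle A\rangle\cap\langle\overline A\rangle$ has dimension $\lambda$. Put $U_X=\langle X\rangle\cap V$ and $W_Y=\langle Y\rangle\cap V$.

\begin{lemma}\label{le:guts}
For $X\in\mc X$ and $Y\in\mc Y$, the set $X\cup Y$ is a base if and only if $U_X\oplus W_Y=V$.
\end{lemma}

\begin{proof}
The set $X$ is independent, and $\langle X\rangle+\langle\overline A\rangle=\mathbb F^r$. Since $U_X=\langle X\rangle\cap\langle\overline A\rangle$, we get $\dim U_X=|X|+\rk(\overline A)-r$. Likewise $\dim W_Y=|Y|+\rk(A)-r$. Thus $|X|+|Y|=r$ if and only if $\dim U_X+\dim W_Y=\lambda$. It remains to note that $\langle X\rangle\cap\langle Y\rangle=U_X\cap W_Y$.
\end{proof}

The next lemma is the key step. It provides one measure that dominates the uniform distributions on all the sets $N(X)$.

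\begin{lemma}\label{le:dominate}
There is a probability measure $\mu$ on $\mc Y$ such that
\begin{equation}\label{eq:dominate}
\frac1{d(X)}\le2^\lambda\mu(Y)\quad\text{whenever }Y\in N(X).
\end{equation}
\end{lemma}

\begin{proof}
List $\mc X$ as $X_1,X_2,\dots$ in order of nondecreasing $d(X)$, and set
\[
P_t=N(X_t)\setminus\bigcup_{s<t}N(X_s).
\]
The nonempty sets $P_t$ partition $\mc Y$. Let $D$ be their number.

We claim that $D\le2^\lambda$. Pick $Y_t$ from each nonempty $P_t$. In the exterior algebra of $V$, which has dimension $2^\lambda$, let $u_t$ and $w_t$ be the wedge products of bases of $U_{X_t}$ and $W_{Y_t}$. The empty product is $1$. By Lemma~\ref{le:guts}, the top-degree coefficient of $u_s\wedge w_t$ is nonzero exactly when $Y_t\in N(X_s)$. It is therefore zero for $s<t$ and nonzero for $s=t$. These coefficients are values of a bilinear form and make up a nonsingular triangular matrix. So the $D$ vectors $u_t$ are linearly independent, which proves the claim.

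Define $\mu(Y)=1/(D|P_t|)$ for $Y\in P_t$. If $Y\in P_t\cap N(X_s)$, then $s\ge t$. Hence $d(X_s)\ge d(X_t)\ge|P_t|$, and $1/d(X_s)\le D\mu(Y)$.
\end{proof}

\begin{theorem}\label{th:min}
For a representable matroid $M$ and any cut $A$, the state $|M\rangle$ satisfies $\Lambda_A\ge2^{-\lambda}$. Consequently,
\[
S_\infty(A)\le\lambda,\qquad S_\alpha(A)\le\frac{\alpha}{\alpha-1}\,\lambda\quad(1<\alpha<\infty).
\]
The $Z$-basis measurement outcomes on $A$ and $\overline A$ have mutual information at most $\lambda$ bits.
\end{theorem}

\begin{proof}
Let $d'(Y)$ be the number of $X$ with $Y\in N(X)$. For a uniformly random base $X\cup Y$, put $Q=|\mc B|/(d(X)d'(Y))$. By Lemma~\ref{le:dominate},
\[
\mathbb E\,Q=\sum_{Y}\frac1{d'(Y)}\sum_{X:\,Y\in N(X)}\frac1{d(X)}\le2^\lambda .
\]
Consider the unit vectors
\[
|\xi\rangle=\sum_X\sqrt{\tfrac{d(X)}{|\mc B|}}\,|X\rangle,\qquad|\zeta\rangle=\sum_Y\sqrt{\tfrac{d'(Y)}{|\mc B|}}\,|Y\rangle .
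\]
The inner product of $|\xi\rangle|\zeta\rangle$ with $|M\rangle$ is $\mathbb E\,Q^{-1/2}$. By Jensen's inequality it is at least $(\mathbb E\,Q)^{-1/2}\ge2^{-\lambda/2}$, so $\Lambda_A\ge2^{-\lambda}$. The R\'enyi bounds follow from $\sum_jp_j^\alpha\ge\Lambda_A^\alpha$. The mutual information is $\mathbb E\log Q\le\log\mathbb E\,Q\le\lambda$.
\end{proof}

The direct sum of $\lambda$ copies of $U_{1,2}$ gives $\lambda$ Bell pairs. It attains the bounds on $\Lambda_A$, on $S_\infty$ and on the mutual information.

The bound on $S_\alpha$ diverges as $\alpha\to1$, so the von Neumann entropy needs a further argument. We first count how the sets $N(X)$ can meet a sample.

\begin{lemma}\label{le:pattern}
Let $\lambda\ge2$ and $Y_1,\dots,Y_s\in\mc Y$. As $X$ ranges over $\mc X$, the set $\{t:Y_t\in N(X)\}$ takes at most
\[
2^\lambda\big(e(1+2s/\lambda)\big)^{\lambda^2/4}
\]
values.
\end{lemma}

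\begin{proof}
Fix a basis of $V$, and write each subspace $U$ as the row space of a matrix in reduced row echelon form. There are $2^\lambda$ possible sets of pivot columns. Fix one, of size $k$. The matrix then has $\nu\le k(\lambda-k)\le\lambda^2/4$ free entries, lying in at most $k$ rows and $\lambda-k$ columns.

If $\dim W_{Y_t}=\lambda-k$, let $f_t$ be the determinant obtained by appending a basis of $W_{Y_t}$ to this matrix. Otherwise let $f_t=0$. Then $U\oplus W_{Y_t}=V$ if and only if $f_t\ne0$. As a polynomial in the free entries, $f_t$ has degree at most $\min\{k,\lambda-k\}\le\lambda/2$.

By Lemma~\ref{le:zero}, these polynomials have at most $(e(1+s\lambda/(2\nu)))^\nu$ zero patterns, or one if $\nu=0$. This expression increases with $\nu$, so we may replace $\nu$ by $\lambda^2/4$. Lemma~\ref{le:guts} completes the proof.
\end{proof}

For $0<\varepsilon\le1$, define
\[
\chi(\varepsilon)=(16^\lambda/\varepsilon)^{\lambda^2/2}.
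\]

\begin{lemma}\label{le:net}
Let $\lambda\ge2$. There is a set $\mc N\subseteq\mc X$ of size at most $\chi(\varepsilon)$ such that every $X\in\mc X$ has some $X'\in\mc N$ with $|\langle\phi_X|\phi_{X'}\rangle|^2\ge1-\varepsilon$.
\end{lemma}

\begin{proof}
Take $\mu$ from Lemma~\ref{le:dominate}, and put $\eta=2^{-\lambda}\varepsilon$. Let $\mc N$ be a maximal subset of $\mc X$ in which any two distinct members satisfy $\mu(N(X)\triangle N(X'))>\eta$.

By maximality, each $X\in\mc X$ has some $X'\in\mc N$ with $\mu(N(X)\triangle N(X'))\le\eta$. Set
\[
\beta=\frac{|N(X)\setminus N(X')|}{d(X)},\qquad\beta'=\frac{|N(X')\setminus N(X)|}{d(X')} .
\]
Summing Eq.~(\ref{eq:dominate}) over the two differences gives $\beta+\beta'\le2^\lambda\eta=\varepsilon$. Therefore
\[
|\langle\phi_X|\phi_{X'}\rangle|^2=(1-\beta)(1-\beta')\ge1-\varepsilon .
\]

It remains to bound $m=|\mc N|$, and we may assume $m\ge2$. Draw $s=\lceil2\ln m/\eta\rceil$ independent samples from $\mu$. The probability that the samples miss $N(X)\triangle N(X')$ for some distinct $X,X'\in\mc N$ is at most $\binom m2e^{-\eta s}<1$. So some sample distinguishes all members of $\mc N$, and Lemma~\ref{le:pattern} gives
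\[
m\le2^\lambda\big(e(1+2s/\lambda)\big)^{\lambda^2/4}.
\]
Put $z=4\ln m/\lambda^2$. Since $\lambda\ge2$, we have $2s/\lambda\le\lambda z/\eta+1$. Raising the last display to the power $4/\lambda^2$ yields
\[
e^z\le4e\Big(2+\frac{\lambda z}\eta\Big)\le\frac{4e\lambda}\eta(1+z)\le\frac{8e\lambda}\eta\,e^{z/2}.
\]
Because $8e\lambda\le8^\lambda$ for $\lambda\ge2$, this gives $e^{z/2}\le16^\lambda/\varepsilon$. Hence $m=(e^{z/2})^{\lambda^2/2}\le\chi(\varepsilon)$.
\end{proof}

\begin{theorem}[Area law]\label{th:area}
Let $M$ be representable over some field, and let $A$ be any cut. The state $|M\rangle$ satisfies
\begin{equation}\label{eq:tail}
\sum_{j>\chi(\varepsilon)}p_j\le\varepsilon\qquad(0<\varepsilon\le1),
\end{equation}
and
\[
S_1(A)\le3\lambda^3 .
\]
\end{theorem}

\begin{proof}
If $\lambda\le1$, every sector is a rectangle by Lemma~\ref{le:sector}(c) and its mirror. The Schmidt rank is then $\lambda+1$, and both claims follow.

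Let $\lambda\ge2$. Let $\Pi$ project onto the span of the vectors $|\phi_{X'}\rangle$ with $X'\in\mc N$. By Lemma~\ref{le:net} and Eq.~(\ref{eq:rho}), $\Pi$ has rank at most $\chi(\varepsilon)$ and $\Tr(\Pi\rho_{\overline A})\ge1-\varepsilon$. Among projectors of a given rank, this trace is maximized by the one onto the leading eigenvectors. This proves Eq.~(\ref{eq:tail}).

Let $L$ be a random index with distribution $(p_j)$, so that $S_1(A)$ is its Shannon entropy $H(L)$. Let $\tau$ be the least integer $t\ge1$ with $L\le\chi(2^{-t})$. By Eq.~(\ref{eq:tail}), $\Pr[\tau>t]\le2^{-t}$ for all integers $t\ge0$, so $\mathbb E\,\tau\le2$. The geometric distribution maximizes entropy among distributions on the positive integers with a given mean, and thus $H(\tau)\le2$. Given $\tau$, the index $L$ takes at most $\chi(2^{-\tau})$ values. Therefore
\begin{align*}
H(L)&\le H(\tau)+\mathbb E\log\chi(2^{-\tau})\\
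&\le2+2\lambda^3+\lambda^2\le3\lambda^3 .\qedhere
\end{align*}
\end{proof}

The tail bound gives short classical descriptions of these states.

\begin{corollary}\label{co:mps}
Let $M$ be representable, with $\lambda([t])\le w$ for all $1\le t<n$. For $0<\varepsilon\le1$, there is a matrix product state $|\psi\rangle$ with $\big\||M\rangle-|\psi\rangle\big\|^2\le\varepsilon$ and bond dimension at most $(2n\,16^w/\varepsilon)^{w^2/2}$.
\end{corollary}

\begin{proof}
By Ref.~\cite[Lemma 1]{verstraete}, any state has a matrix product approximation of bond dimension $m$ whose squared error is at most twice the sum, over the cuts $[t]$, of the tails $\sum_{j>m}p_j$. Apply Eq.~(\ref{eq:tail}) with $\varepsilon/(2n)$ at each cut.
\end{proof}

In Example~\ref{ex:spike}, the order $x_1,y_1,x_2,y_2,\dots$ has $w\le3$. Its exact bond dimension is exponential in $n$, whereas polynomial bond dimension suffices for any inverse-polynomial error.

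\subsection{Limits of the area law}

Theorem~\ref{th:area} cannot be extended to any smaller R\'enyi order.

\begin{theorem}\label{th:threshold}
Fix $\alpha\in[0,\infty]$. There is a function $f$ such that $S_\alpha(A)\le f(\lambda(A))$ for the states $|M\rangle$ of all representable matroids and all cuts if and only if $\alpha\ge1$.
\end{theorem}

\begin{proof}
For $\alpha\ge1$, use $S_\alpha\le S_1$ and Theorem~\ref{th:area}.

For $\alpha<1$, fix an integer $\lambda>1/(1-\alpha)$, and let $q$ be a prime power. Let $M$ consist of two parallel copies of each point of the projective space of $\mathbb F_q^\lambda$, and let $A$ contain one copy of each. This cut has connectivity $\lambda$, and $|A|=g$ with $g=(q^\lambda-1)/(q-1)$. Each base of the projective space gives $2^\lambda$ bases of $M$, of which $\lambda$ lie in $\mc B_1$. So $\pi_1=\lambda2^{-\lambda}$, independently of $q$.

Every hyperplane is spanned by the same number of independent $(\lambda-1)$-subsets of $\overline A$. Hence the $(x,x')$ entry of the one-excitation block of $\rho_A$ is proportional to the number of hyperplanes that avoid both points $x$ and $x'$. This number is $q^{\lambda-1}$ if $x=x'$, and $(q-1)q^{\lambda-2}$ otherwise. The block is therefore
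\[
\frac{\pi_1}{qg}\big(I+(q-1)J\big),
\]
where $J$ is the all-ones matrix. It has the eigenvalue $\pi_1/(qg)$ with multiplicity $g-1$. Using $g-1\ge g/2$ and $g\ge q^{\lambda-1}$, we obtain
\[
\sum_jp_j^\alpha\ge(g-1)\Big(\frac{\pi_1}{qg}\Big)^\alpha\ge\frac{\pi_1^\alpha}2\,q^{\lambda(1-\alpha)-1}.
\]
The right side tends to infinity with $q$, while $\lambda$ stays fixed.
\end{proof}

\textbf{Remark}. The area law also needs a restriction on the amplitudes. In the representable matroid $T^2_{r,n}$, the middle sector is a full $(n-r)\times r$ rectangle. States supported by this matroid can therefore approach a maximally entangled state of entropy $\log\min\{r,n-r\}$ across a cut with $\lambda=2$.

\section{Conclusions and discussions}\label{sec:end}

\subsection{Conclusions}

The correspondence between matroid connectivity and entanglement holds quantitatively, cut by cut. For every matroid, connectivity forces an entanglement gap, whose exact size is $1/(r(n-r)+1)$. For every representable matroid and every cut with $\lambda\ge1$, the state $|M\rangle$ satisfies
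\[
\frac{\lambda^2}{16\,r(n-r)}\le S_\infty(A)\le\lambda,\qquad S_1(A)\le3\lambda^3 .
\]
The last bound holds even when the Schmidt rank is exponential, and it has no analogue for R\'enyi orders below one.

\subsection{Discussion}

Two problems are not settled here.
\begin{enumerate}
\item \textbf{The growth of the entropy}. Bell pairs show that $S_1$ can be as large as $\lambda$, and we do not expect the cubic bound to be optimal. In our proof, a factor $\lambda^2$ counts the parameters of a subspace of $V$, and a factor $\lambda$ comes from Lemma~\ref{le:dominate}. Is $S_1=O(\lambda)$ for all representable matroids?

\item \textbf{Non-representable matroids}. For arbitrary matroids, Theorem~\ref{th:cut} gives only $S_\infty\le\lambda\log(R+1)$. The proof of Theorem~\ref{th:min} uses representability solely through Lemma~\ref{le:dominate}. A proof of that lemma from the exchange axiom would extend the bound $S_\infty\le\lambda$ to all matroids.
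\end{enumerate}

\end{document}
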